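\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\coinf}{C_{\rm c}^\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
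\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[In and out states without mass gap or bounded geometry]
{Hadamard property of the \emph{in} and \emph{out} states without mass gap
or bounded geometry, and the sharp decay threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the \emph{in} and \emph{out} states of a Klein-Gordon field on an
asymptotically stationary spacetime exist and are Hadamard whenever the time
derivatives of the classical Hamiltonian are integrable relative to the
Hamiltonian itself. No mass gap, bounded geometry or bound on spatial
derivatives is needed. For perturbations whose $k$-th time derivative is
$O(t^{-\mu-\rho k})$ we find the exact range of validity. It is $\mu+\rho>1$ in
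general, and for massive fields one gains exactly the segment $\mu+\rho=1$,
$\rho>0$. Below that segment the \emph{out} state of a massive field exists but
need not be Hadamard.
\end{abstract}
\maketitle

\section{Introduction \& summary}

\subsection{The problem}
If a spacetime settles down to a stationary one at late times, the late-time
vacuum should single out a state of the free field, the \emph{out} state. To be
of use in renormalization, this state has to satisfy the Hadamard condition.

G\'erard and Wrochna \cite{GW} proved existence and the Hadamard property under
four assumptions. The limit metric is static, the geometry is bounded, the limit
operator has a mass gap, and the convergence is of symbol type: with all spatial
derivatives, the $k$-th time derivative of the perturbation is $O(t^{-\mu-k})$
for some $\mu>0$, and that of the shift is $O(t^{-\mu'-k})$ for some $\mu'>1$.
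See also \cite{G}, and \cite{GS} for Dirac fields under similar assumptions.
Derezi\'nski and Siemssen \cite{DS} constructed the \emph{in} and \emph{out}
two-point functions on asymptotically stationary spacetimes with a mass gap,
using relative bounds of the kind we use below. For the Hadamard property they
refer to \cite{GW} and to a paper in preparation, which we have not been able to
locate. Other results rely on a particular geometry at infinity: see
\cite{Mo,VW} for massless fields and \cite{Mk} for massive fields on
asymptotically flat spacetimes. Feynman propagators on exponentially decaying
perturbations of spatially compact stationary spacetimes are studied in \cite{A}.

We remove the first three assumptions of \cite{GW}, and we determine how far the
fourth can be weakened. Only the \emph{out} state is discussed, since the
\emph{in} state is obtained by reversing time.

\subsection{Setting and hypotheses}
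Let $\Sigma$ be a $d$-dimensional manifold and $M=\rr\times\Sigma$, with a smooth
metric
\[
g=-c^2dt^2+(dx^i+b^idt)h_{ij}(dx^j+b^jdt)
\]
for which every $\{t\}\times\Sigma$ is a spacelike Cauchy surface. Let
$P=-\Box_g+V$ with $V$ real and smooth, and set $\gamma=c^{-1}d{\rm vol}_h$. As
Cauchy data of a function $u$ we take
\[
\varrho_tu=(u,p)|_{\{t\}\times\Sigma},\qquad p=\gamma\,(\p_tu-b\cdot du),
\]
so that $p$ is a density on $\Sigma$. Let $\cD$ be the space of smooth compactly
supported data $f=(u,p)$, and $\cU(t,s):\cD\to\cD$ the Cauchy evolution. The
\emph{charge} and the \emph{Hamiltonian} are the hermitian forms
\begin{align*}
q(f)&=2\Im\int_\Sigma\bar u\,p,\\
E_t(f)&=\int_\Sigma\gamma^{-1}|p|^2+2\Re(\bar p\;b\cdot du)
+c^2\gamma\,\big(|du|_h^2+V|u|^2\big).
\end{align*}
Freezing the coefficients at time $t$ gives a stationary dynamics
$\e^{\ii sH_t}$, which preserves $E_t$. Its vacuum has the covariances
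$\lambda^\pm_{E_t}=E_t(\cdot,|H_t|^{-1}\one_{\rr^\pm}(H_t)\,\cdot)$. We say that
$E_t$ \emph{admits a vacuum} if this formula defines a state, see Subsect.
\ref{ss:vac}. This is automatic if there is a mass gap. Our standing assumption,
for some $t_0\geq1$, is
\[
({\rm vac})\qquad\text{for $t\geq t_0$, $\p_t$ is timelike, and $E_t$ is
positive definite and admits a vacuum.}
\]
The time-$s$ covariances of the \emph{out} state are by definition
\begin{equation}\label{eq:limit}
\lambda^\pm_\out(f)=\lim_{t\to+\infty}\lambda^\pm_{E_t}\big(\cU(t,s)f\big),
\qquad f\in\cD,
\end{equation}
when these limits exist. We measure the time dependence by
\[
\kappa_k(t)=\sup_{0\neq f\in\cD}\frac{|\p_t^kE_t(f)|}{E_t(f)},\qquad k\geq1,
\]
and consider the following conditions on $[t_0,\infty)$:
\[
\begin{array}{ll}
({\rm int})&\kappa_k\in L^1\text{ for all }k\geq1;\\[1mm]
({\rm slow})&E_t\geq m|q|\text{ and }\kappa_k(t)\leq C_kt^{-\rho k}
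\text{ for all $k\geq 1$, with fixed }m>0,\ 0<\rho\leq1;\\[1mm]
(\log)&\int_{t_0}^T\kappa_1(t)\,dt=O(\log T)\text{ as }T\to\infty.
\end{array}
\]
None of them involves a spatial derivative of the coefficients.

\subsection{Main results}
Let $\cN^\pm$ be the two halves of the characteristic set of $P$, with
$\cN^+$ consisting of the covectors that are positive on future timelike vectors.

\begin{theorem}\label{thm:main}
Assume $({\rm vac})$.
\begin{enumerate}
\item If $({\rm int})$ or $({\rm slow})$ holds, then the limits \eqref{eq:limit}
exist and define a pure quasi-free state $\omega_\out$. The associated
projections converge in operator norm on the charge space.
\item If $({\rm int})$ holds, or if $({\rm slow})$ and $(\log)$ hold, then
$\omega_\out$ is Hadamard: its two-point functions satisfy
$\WF'(\Lambda^\pm_\out)\subset\cN^\pm\times\cN^\pm$.
\end{enumerate}
\end{theorem}

For $\mu>0$ and $0\leq\rho\leq1$, we write $P\in\cC(\mu,\rho)$ if $({\rm vac})$
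holds and there is a positive definite form $E_\out$ such that
\begin{equation}\label{eq:class}
|\p_t^k(E_t-E_\out)(f)|\leq C_k\,t^{-\mu-\rho k}E_\out(f),
\qquad k\geq0,\ t\geq t_0,\ f\in\cD.
\end{equation}
We call $P$ \emph{massive} if in addition $E_\out\geq m|q|$ for some $m>0$. In
these classes $\lambda^\pm_{E_t}$ may be replaced in \eqref{eq:limit} by the
vacuum covariances of $E_\out$, by \eqref{eq:mono} below. This gives the
definition used in \cite{GW}. The operators treated there are massive and lie on
the edge $\rho=1$.

\begin{theorem}\label{thm:sharp}
Let $\mu>0$ and $0\leq\rho\leq1$.
\begin{enumerate}
\item Every $P\in\cC(\mu,\rho)$ has a Hadamard \emph{out} state if and only if
$\mu+\rho>1$.
\item Every massive $P\in\cC(\mu,\rho)$ has a Hadamard \emph{out} state if and
only if $\mu+\rho>1$, or $\mu+\rho=1$ and $\rho>0$.
\item Every massive $P\in\cC(\mu,\rho)$ has an \emph{out} state if and only if
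$\rho>0$ or $\mu>1$.
\end{enumerate}
\end{theorem}

The counterexamples are asymptotically static and of bounded geometry, so the
thresholds are not a product of our general setting. Theorem \ref{thm:main} also
covers spacetimes with no stationary limit, such as power-law cosmologies. In
bounded geometry, \cite{GW} gives in addition a pseudodifferential description of
the covariances modulo globally smoothing operators. We do not recover that
description.

\subsection{Outline of proofs}
The vacuum covariance of a Hamiltonian $E$ is the geometric mean of $E$ and of
its dual with respect to $q$. A small relative change of $E$ therefore causes a
small relative change of the vacuum, with or without a gap. Under $({\rm int})$,
existence then follows from the basic energy estimate.

For the Hadamard property we use no pseudodifferential calculus on $\Sigma$. We
decompose solutions dyadically in the frequency dual to \emph{time}. The energy
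identity couples only neighbouring dyadic pieces, up to negligible errors. This
shows that a high positive frequency is almost never turned into a negative one
(Prop. \ref{prop:key}). After rescaling time, the same estimate gives an
adiabatic theorem to all orders, and hence the case $({\rm slow})$.

Several ingredients are classical. Vacua on stationary spacetimes go back to
\cite{K}, and their Hadamard property to \cite{SV1}. The geometric mean of forms
is due to \cite{PW}, and we write it with the $K$-functional of interpolation
theory \cite{BL}. We use the deformation idea of \cite{FNW} and the one-variable
form of the Hadamard condition from \cite{SVW}. For adiabatic theorems to all
orders see \cite{N}. In \cite{CS}, positive frequency is propagated over finite
times without following individual rays, by a different method. Our
counterexamples use the resonance of \cite{vNW} and an unbounded redshift similar
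to that in the Hawking effect.

\subsection{Plan of the paper}
Sect. \ref{sec:prelim} collects facts on the evolution, on states and on vacua.
The frequency estimate is proved in Sect. \ref{sec:key}, and Theorem
\ref{thm:main} in Sect. \ref{sec:out}. Sect. \ref{sec:ex} contains examples and
the proof of Theorem \ref{thm:sharp}. Three auxiliary lemmas are proved in
Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Hermitian forms are antilinear in the first argument. We write $E(f)=E(f,f)$ and
$U^*E=E(U\cdot,U\cdot)$. For positive definite forms on $\cD$ we set
\[
\dist(E,E')=\sup_{f\neq0}\Big|\log\frac{E(f)}{E'(f)}\Big|,\qquad
E^\circ(f)=\sup_{y\neq0}\frac{|q(y,f)|^2}{E(y)}\in[0,\infty].
\]
The distance is complete and invariant under pull-back by linear bijections. If
$\e^{-\delta}E\leq E'\leq\e^\delta E$, then $E^\circ$ and $E'^\circ$ satisfy the
same inequalities.

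\subsection{Cauchy evolution}
We refer to \cite{BGP} for the well-posedness of the Cauchy problem. The
evolution $\cU(t,s)$ preserves $q$ and commutes with complex conjugation. If
$\psi(t)=\cU(t,s)f$ with $f\in\cD$, the equation $Pu=0$ takes Hamilton's form
\begin{equation}\label{eq:ham}
q(y,\ii^{-1}\dot\psi(t))=E_t(y,\psi(t)),\qquad y\in\cD.
\end{equation}
The causal propagator $G$ is given by Duhamel's formula
\begin{equation}\label{eq:duhamel}
\varrho_sGv=\int_\rr\cU(s,t)\big(0,c^2\gamma\,v(t)\big)\,dt,\qquad v\in\coinf(M).
\end{equation}
Taking $y=\dot\psi(t)$ in \eqref{eq:ham} gives $\Re E_t(\dot\psi,\psi)=0$. Hence
$\frac d{dt}E_t(\psi)=(\p_tE_t)(\psi)$. On an interval where $E_t$ is positive
definite, it follows that for $s\leq t$
\begin{equation}\label{eq:energy}
\dist(E_t,E_s)\leq\int_s^t\kappa_1,\qquad
\dist(\cU(t,s)^*E_t,E_s)\leq\int_s^t\kappa_1.
\end{equation}

For a smooth function $\theta:\rr\to\rr$, let $g^\theta$ and $P^\theta$ be the
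metric and operator with coefficients $(c,b,h,V)(\theta(t),x)$. The Hamiltonian
of $P^\theta$ is $E_{\theta(t)}$.

\begin{lemma}\label{lem:change}
Let $I$ be an interval of positive length on which $E_t$ is positive definite and
$\kappa_1$ is locally integrable. If $\theta$ takes values in $I$, then every
$\{t\}\times\Sigma$ is a Cauchy surface for $g^\theta$.
\end{lemma}

The proof is in Appendix \ref{app:change}. If $|\theta^{(j)}|\leq C_jL^{1-j}$ for
$j\geq1$, the chain rule gives for the quantities $\kappa_k^\theta$ of $P^\theta$
\begin{equation}\label{eq:chain}
\kappa_1^\theta=|\theta'|\,\kappa_1\circ\theta,\qquad
\kappa_k^\theta\leq C_k'\sum_{l=1}^kL^{l-k}\kappa_l\circ\theta.
\end{equation}

\subsection{States and the Hadamard condition}
Two continuous forms $\lambda^\pm\geq0$ on $\cD$ with $\lambda^+-\lambda^-=q$ are
the time-$s$ covariances of a quasi-free state. Its two-point functions are
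\[
\Lambda^\pm(v,v')=\lambda^\pm(\varrho_sGv,\varrho_sGv').
\]
They are bi-solutions with $\Lambda^+-\Lambda^-=\ii G$. The state is determined
by $\eta=\lambda^++\lambda^-$, through $\lambda^\pm=\frac12(\eta\pm q)$.

Suppose that $\eta$ is a continuous positive definite form with
$\eta^\circ=\eta$. On the completion of $\cD$ for $\eta$, the \emph{charge
space}, we then have $q=\eta(\cdot,J\cdot)$ with $J$ selfadjoint and isometric.
So $\frac12(1\pm J)$ are projections, and $\eta$ defines a pure state.

We use two standard facts \cite{R,SV2,G}. A state that satisfies the Hadamard
condition on a neighbourhood of a Cauchy surface satisfies it everywhere. The
two-point functions of two Hadamard states differ by a smooth kernel. The next
lemma is a version of the criterion in \cite{SVW}, and is proved in Appendix
\ref{app:crit}.

\begin{lemma}\label{lem:crit}
Suppose that $\p_t$ is timelike on $O=\{t<t_0\}$ and that
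$\lambda^+(\bar f)=\lambda^-(f)$. Suppose that for every $\epsilon>0$ and every
real $\chi\in\coinf(O)$ supported over a chart of $\Sigma$,
\[
\Lambda^-\big(\chi\,\e^{\ii(\tau t+\xi\cdot x)}\big)=O(\tau^{-\infty})
\quad\text{as }\tau\to+\infty,\text{ uniformly for }\epsilon|\xi|\leq\tau.
\]
Then the state is Hadamard.
\end{lemma}

\subsection{Vacua}\label{ss:vac}
For a positive definite form $E$ on $\cD$, let
\begin{equation}\label{eq:eta}
\eta_E(f)=\frac2\pi\int_0^\infty\inf_{f'\in\cD}
\big(E(f-f')+s^2E^\circ(f')\big)\frac{ds}{s^2}\in[0,\infty].
\end{equation}
It is immediate from this formula that
\begin{equation}\label{eq:mono}
\dist(E,E')\leq\delta\ \Longrightarrow\
\e^{-\delta}\eta_E\leq\eta_{E'}\leq\e^\delta\eta_E.
\end{equation}
Moreover $\eta_{LE}=\eta_E$ for constants $L>0$, and $U^*\eta_E=\eta_{U^*E}$ for
linear bijections $U$ of $\cD$ that preserve $q$. Also
$\eta_{E_t}(\bar f)=\eta_{E_t}(f)$.

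\begin{definition}
$E$ \emph{admits a vacuum} if $\eta_E$ is finite on $\cD$ and
$|q(f,f')|^2\leq C\eta_E(f)\eta_E(f')$ for some $C$. We then set
$\lambda_E^\pm=\frac12(\eta_E\pm q)$.
\end{definition}

By \eqref{eq:mono}, this property passes to all forms at finite distance from $E$.

Now let $E$ be the positive definite Hamiltonian of an operator with
$t$-independent coefficients, whose slices are Cauchy surfaces. Let
$(\cE,\|\cdot\|)$ be the completion of $\cD$ for $E$. The evolution extends to a
strongly continuous unitary group $\e^{\ii tH}$ on $\cE$. The subspace
$\cD\subset\Dom H$ is invariant under this group, hence a core for $H$
\cite[Sect. VIII.4]{RS}. We have $H\cD\subset\cD$, and $q(y,Hf)=E(y,f)$ on $\cD$
by \eqref{eq:ham}.

\begin{lemma}\label{lem:vac}
In this situation:
\begin{enumerate}
\item $\eta_E(f)=\||H|^{-1/2}f\|^2$ for $f\in\cD$. The right side is read as
$\infty$ unless $f\perp\Ker H$ and $f\in\Dom|H|^{-1/2}$.
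\item If $E$ admits a vacuum, then $\Ker H=0$, the completion of $\cD$ for
$E+\eta_E$ is $\cF=\Dom|H|^{-1/2}\subset\cE$, and
\[
\lambda^\pm_E(f)=\||H|^{-1/2}\one_{\rr^\pm}(H)f\|^2,\qquad f\in\cF.
\]
Moreover $\eta_E$ is continuous on $\cD$ and $\eta_E^\circ=\eta_E$.
\item If $E\geq m|q|$ with $m>0$, then $|H|\geq m$ and $E$ admits a vacuum.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:vac}. For $P=\p_t^2+a$, identifying densities
with functions, the lemma gives
\begin{equation}\label{eq:static}
\eta_E(u,p)=\|a^{1/4}u\|_{L^2}^2+\|a^{-1/4}p\|_{L^2}^2.
\end{equation}
In that case there is a vacuum exactly when $\coinf(\Sigma)\subset\Dom a^{-1/4}$,
which is the usual infrared condition.

\section{Scattering between two stationary regions}\label{sec:key}

In this section the coefficients of $P$ are independent of $t$ for $t\leq t_1$
and for $t\geq t_2$. We assume that $E_t$ is positive definite for all $t$, that
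every $\kappa_k$ is bounded, and that $\kappa_1\leq1$. We set
\[
K=\int_\rr\kappa_1,\qquad A_k=\int_\rr\kappa_k,\qquad S=\cU(t_2,t_1),
\]
and denote by $H_1,H_2$ the generators of the two stationary dynamics. By
\eqref{eq:energy}, the norms $\|\cdot\|_t=E_t^{1/2}$ define the same completion
$\cE$, and $\cU(t,s)$ extends to it. The map $t\mapsto E_t$ is smooth with values
in the bounded forms on $\cE$, and
$|\p_t^kE_t(y,y')|\leq\kappa_k(t)\|y\|_t\|y'\|_t$. The constants $C_N$ in this
section depend only on $N$.

\subsection{The estimate in the energy norm}
\begin{proposition}\label{prop:key}
For all integers $N\geq1$, all $\omega\geq1$ and all
$f\in\Ran\one_{(-\infty,0]}(H_2)$,
\[
\|\one_{[\omega,\infty)}(H_1)S^{-1}f\|_{t_1}
\leq C_N\e^{C_NK}(1+A_{2N+1})\,\omega^{-N}\|f\|_{t_2}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{t_2}=1$ and $\psi(t)=\cU(t,t_2)f$. Then $\psi:\rr\to\cE$ is
continuous, and $\|\psi(s)\|_r\leq\e^K$ for all $r,s$ by \eqref{eq:energy}.

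\emph{Step 1: an energy identity.} For $\phi\in\mathcal S(\rr)$, the convolution
$\Psi=\phi*\psi$ satisfies
\begin{equation}\label{eq:id}
\frac d{dt}E_t(\Psi(t))=(\p_tE_t)(\Psi(t))
+2\Re\int\phi(\sigma)(E_t-E_{t-\sigma})\big(\dot\Psi(t),\psi(t-\sigma)\big)d\sigma.
\end{equation}
Indeed, for $f\in\cD$ and $\phi\in\coinf(\rr)$, equation \eqref{eq:ham} gives
\[
\int\phi(\sigma)E_{t-\sigma}\big(\dot\Psi(t),\psi(t-\sigma)\big)d\sigma
=q\big(\dot\Psi(t),\ii^{-1}\dot\Psi(t)\big)\in\ii\rr,
\]
which proves \eqref{eq:id}. Both sides are continuous in $f\in\cE$ and in
$\phi\in W^{1,1}(\rr)$, so the identity holds in general.

\emph{Step 2: dyadic pieces.} Write $\hat\phi(\tau)=\int\e^{-\ii\tau\sigma}
\phi(\sigma)d\sigma$. Fix $\phi$ with $\hat\phi\in\coinf((\frac12,2))$ and
$\sum_{j\in\mathbb Z}\hat\phi(2^{-j}\tau)=1$ for $\tau>0$. Put
$\phi_j=2^j\phi(2^j\cdot)$ and $\psi_j=\phi_j*\psi$. The evolution is stationary
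at both ends, and $\hat\phi(2^{-j}H_2)f=0$. Therefore
\begin{equation}\label{eq:ends}
\lim_{t\to+\infty}\|\psi_j(t)\|_t=0,\qquad
\lim_{t\to-\infty}\|\psi_j(t)\|_t=\|\hat\phi(2^{-j}H_1)S^{-1}f\|_{t_1}.
\end{equation}
Let $\beta\geq2$ be a parameter, and set
\[
K(t)=\int_t^\infty\kappa_1,\qquad
a_j=\sup_t\e^{-\beta K(t)}\|\psi_j(t)\|_t,\qquad
w(\sigma)=\e^{2\beta\min(|\sigma|,K)}.
\]
In this proof $C$ denotes constants that depend only on $\phi$. Clearly
$a_j\leq C\e^K$. Since $|K(s)-K(r)|\leq\min(|s-r|,K)$, \eqref{eq:energy} gives
\begin{equation}\label{eq:w1}
\|\psi_j(s)\|_r\leq a_j\e^{\beta K(r)}w(s-r).
\end{equation}
Choose $l\in\mathcal S(\rr)$ with $\hat l(\tau)=\ii\tau$ on $\supp\hat\phi$, and
put $l_j=2^jl(2^j\cdot)$. Then $\dot\psi_j=2^jl_j*\psi_j$. Let $j_0\geq1$ be the
least integer with $2^{j_0}\geq\beta\e^{6\beta K}$. For $j\geq j_0$,
\begin{equation}\label{eq:w2}
\int\big(|l_j(\sigma)|+2^j|\sigma\phi_j(\sigma)|\big)w(\sigma)^3d\sigma\leq C.
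\end{equation}
To see this, note that $w^3\leq\e^6$ for $|\sigma|\leq\beta^{-1}$, while the
remaining region contributes at most $C\e^{6\beta K}\beta2^{-j}$. As
$w(\sigma+\sigma')\leq w(\sigma)w(\sigma')$, we obtain from \eqref{eq:w1} and
\eqref{eq:w2} that
\begin{equation}\label{eq:w3}
\|\dot\psi_j(t)\|_r\leq C2^ja_j\e^{\beta K(r)}w(t-r),\qquad j\geq j_0.
\end{equation}

\emph{Step 3: a recursive inequality.} Let $j\geq j_0$. Split
$\psi=\psi'+\psi''$ with $\psi'=\psi_{j-1}+\psi_j+\psi_{j+1}$, and put
$\tilde a_j=\max(a_{j-1},a_j,a_{j+1})$. We integrate \eqref{eq:id} for $\phi_j$
over $[t',\infty)$. By \eqref{eq:ends},
\[
\|\psi_j(t')\|_{t'}^2\leq I_0+2I'+2I'',
\]
where $I_0$ comes from $\p_tE_t$, and $I'$, $I''$ come from inserting $\psi'$,
$\psi''$ for $\psi$ in the last term. First,
\[
I_0\leq a_j^2\int_{t'}^\infty\kappa_1(t)\e^{2\beta K(t)}dt
\leq(2\beta)^{-1}a_j^2\,\e^{2\beta K(t')}.
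\]
Let $J(t,\sigma)$ be the interval between $t-\sigma$ and $t$. Writing
$E_t-E_{t-\sigma}$ as an integral of $\p_rE_r$, and using \eqref{eq:w1} and
\eqref{eq:w3}, we find
\[
I'\leq C2^j\tilde a_j^2\int d\sigma\,|\phi_j(\sigma)|\,w(\sigma)^2
\int_{t'}^\infty dt\int_{J(t,\sigma)}\kappa_1(r)\e^{2\beta K(r)}dr.
\]
By Fubini's theorem, the inner double integral is at most
\[
|\sigma|\int_{t'-|\sigma|}^\infty\kappa_1(r)\e^{2\beta K(r)}dr
\leq(2\beta)^{-1}|\sigma|\,w(\sigma)\,\e^{2\beta K(t')}.
\]
So $I'\leq C\beta^{-1}\tilde a_j^2\e^{2\beta K(t')}$ by \eqref{eq:w2}.

For $I''$ we expand $E_{t-\sigma}$ by Taylor's formula at $t$, with remainder of
order $n=2N+1$. The spectrum of $\psi''$ is disjoint from $\supp\hat\phi_j$.
Hence $(\sigma^i\phi_j)*\psi''=0$ for all $i$, and the polynomial terms contribute
nothing. The remainder, evaluated on $(y,y')$, is bounded by
\[
|\sigma|^{n-1}\int_{J(t,\sigma)}\kappa_n(r)\|y\|_r\|y'\|_r\,dr.
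\]
We have $\|\dot\psi_j(t)\|_r\leq C2^j\e^K$ and $\|\psi''(s)\|_r\leq C\e^K$, so
\[
I''\leq C2^j\e^{2K}A_n\int|\sigma|^n|\phi_j(\sigma)|\,d\sigma
\leq C_N\e^{2K}A_n4^{-Nj}.
\]
We multiply by $\e^{-2\beta K(t')}\leq1$ and take the supremum over $t'$. This
gives, with $C_0$ independent of $\beta$ and $N$,
\begin{equation}\label{eq:rec}
a_j^2\leq C_0\beta^{-1}\tilde a_j^2+C_N\e^{2K}A_n4^{-Nj},\qquad j\geq j_0.
\end{equation}

\emph{Step 4: conclusion.} Take $\beta=\max(2,2C_04^N)$. For $i\geq0$, the number
$m_i=\sup_{j\geq0}4^{N\min(j,i)}a_j^2$ is finite. Using $a_j\leq C\e^K$ for
$j<j_0$ and \eqref{eq:rec} for $j\geq j_0$, we get
\[
m_i\leq C4^{Nj_0}\e^{2K}+\tfrac12m_i+C_N\e^{2K}A_n.
\]
We absorb $\frac12m_i$, let $i\to\infty$, and use $2^{j_0}\leq2\beta\e^{6\beta K}$.
Together with \eqref{eq:ends}, this yields
\[
\|\hat\phi(2^{-j}H_1)S^{-1}f\|_{t_1}\leq\e^{\beta K}a_j
\leq C_N\e^{C_NK}(1+A_n)2^{-Nj},\qquad j\geq0.
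\]
It remains to sum over those $j$ for which $2^{j+1}>\omega$.
\end{proof}

\subsection{The estimate for the vacua}
Assume in addition that $E_{t_1}$ admits a vacuum. Then so does $E_{t_2}$, with
the same space $\cF$. By \eqref{eq:energy} and \eqref{eq:mono}, $S$ extends to an
isomorphism of $\cF$ preserving $q$. We write $\eta_i$ and $\lambda_i^\pm$ for
the covariances of the vacuum of $E_{t_i}$.

\begin{proposition}\label{prop:charge}
For $N\geq1$, $\omega\geq1$ and $f\in\Ran\one_{[\omega,\infty)}(H_1)$,
\[
\lambda_2^-(Sf)\leq\varepsilon\,\eta_1(f),\qquad
\varepsilon=C_N\e^{C_NK}(1+A_{2N+1})\,\omega^{-N}.
\]
\end{proposition}

\begin{proof}
Suppose first that $f\in\Ran\one_{[\omega,2\omega)}(H_1)$, and let
$y=\one_{\rr^-}(H_2)Sf\in\cF$. By Lemma \ref{lem:vac},
\[
\lambda_2^-(Sf)=-q(y,Sf)=-q(S^{-1}y,f)
=-E_{t_1}\big(\one_{[\omega,\infty)}(H_1)S^{-1}y,\,H_1^{-1}f\big).
\]
We apply Prop. \ref{prop:key} to $y$. The claim follows since
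$\|y\|_{t_2}\leq\e^{K/2}\|f\|_{t_1}$ and
$\|f\|_{t_1}\|H_1^{-1}f\|_{t_1}\leq2\eta_1(f)$. In general, decompose $f$ along
the spectral intervals $[2^i\omega,2^{i+1}\omega)$, $i\geq0$, and use the
triangle inequality for $(\lambda_2^-)^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:adiab}
If $|H_1|\geq\omega\geq1$ and $\varepsilon\leq1$, then
$|\eta_2(Sf)-\eta_1(f)|\leq16\,\varepsilon^{1/2}\eta_1(f)$ for all $f\in\cF$.
\end{corollary}

\begin{proof}
Let $f^\pm=\one_{\rr^\pm}(H_1)f$. Complex conjugation anticommutes with $H_1$ and
exchanges $\lambda_2^\pm$. So both $\lambda_2^-(Sf^+)$ and $\lambda_2^+(Sf^-)$
are at most $\varepsilon\eta_1(f)$. Conservation of $q$ gives
$\lambda_2^-(Sf^-)=\lambda_1^-(f)+\lambda_2^+(Sf^-)$. Hence
\[
|\lambda_2^-(Sf)^{1/2}-\lambda_1^-(f)^{1/2}|\leq2\varepsilon^{1/2}\eta_1(f)^{1/2}.
\]
Now use $\eta_i=2\lambda_i^-+q$ and $\lambda_1^-\leq\eta_1$.
\end{proof}

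\section{The \emph{out} state: proof of Theorem \ref{thm:main}}\label{sec:out}

\subsection{Reduction to a stationary past}
Under either hypothesis, each $\kappa_k$ is bounded and tends to $0$. For
$({\rm int})$ this follows from
\[
\kappa_k(t)\leq C\int_t^{t+1}(\kappa_k+\kappa_{k+1}),
\]
which is the one-dimensional Sobolev inequality for $\p_t^kE_t(f)$ combined with
\eqref{eq:energy}. Increasing $t_0$, we may assume that $\kappa_1\leq1$.

Fix a smooth function $\vartheta$ with $0\leq\vartheta'\leq1$, equal to $s$ for
$s\leq0$ and constant for $s\geq1$. Let $\theta(t)=t_0+1-\vartheta(t_0+1-t)$. By
Lemma \ref{lem:change} and \eqref{eq:chain}, $P^\theta$ satisfies the same
hypotheses as $P$. The two operators agree for $t\geq t_0+1$. Both the existence
of the limit and the Hadamard condition can be checked in that region, so we may
replace $P$ by $P^\theta$.

Thus from now on the coefficients are independent of $t$ for $t\leq t_0$, and
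$({\rm vac})$ holds for all $t$. We write $H_0$, $\eta_0$ and $\cF$ for the
objects attached to $E_{t_0}$, and we take all covariances at time $t_0$.

\subsection{Existence}
We must prove the convergence of
\[
\tilde\eta^T=\cU(T,t_0)^*\eta_{E_T}.
\]
It is useful to freeze the coefficients smoothly. Let $L_T=1$ in case
$({\rm int})$ and $L_T=T^{\rho/2}$ in case $({\rm slow})$, and set
\[
\theta_T(t)=T+L_T\,\vartheta\Big(\frac{t-T}{L_T}\Big),\qquad P_T=P^{\theta_T}.
\]
The operator $P_T$ equals $P$ for $t\leq T$ and is stationary for $t\geq T+L_T$.
Let $\eta^T$ be the covariance of its final vacuum, transported to time $t_0$ by
the evolution of $P_T$. By \eqref{eq:energy}, \eqref{eq:chain} and
\eqref{eq:mono},
\begin{equation}\label{eq:freeze}
\dist(\eta^T,\tilde\eta^T)\leq\int_T^{T+L_T}\kappa_1\longrightarrow0.
\end{equation}

\emph{Case $({\rm int})$.} In the same way,
$\dist(\tilde\eta^T,\tilde\eta^{T'})\leq\int_T^{T'}\kappa_1$ for $T\leq T'$. So
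$\tilde\eta^T$ and $\eta^T$ converge for $\dist$ to a form $\eta_\out$.

\emph{Case $({\rm slow})$.} Let $T$ be large, $T\leq T'\leq T+1$ and $L=L_T$. On
$(-\infty,T]$, replace both $\theta_T$ and $\theta_{T'}$ by
$T-L\vartheta((T-t)/L)$. The resulting functions are smooth and define operators
$Q$ and $Q'$. These agree with each other for $t\leq T$, agree with $P_T$ and
$P_{T'}$ respectively for $t\geq T$, and are stationary outside $[T-L,T+3L]$.

In the time coordinate $s=(t-T)/L$, the Hamiltonians and their generators are
multiplied by $L$, and the vacua are unchanged. By \eqref{eq:chain}, the new
functions $\kappa_k$ are supported in $[-1,3]$ and bounded by
\[
C_k\sum_{l=1}^kL^lT^{-\rho l}\leq C_k'T^{-\rho/2}.
\]
The initial generator satisfies $|H_1|\geq mL$, by Lemma \ref{lem:vac}(3). We
apply Cor. \ref{cor:adiab} with $\omega=mT^{\rho/2}$. It shows that the final
vacua of $Q$ and $Q'$, transported to time $T-L$, are both at distance
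$O(T^{-\infty})$ from the common initial vacuum.

Transport these two forms to time $T$ by the common evolution of $Q$ and $Q'$,
and then to time $t_0$ by $\cU$. They become $\eta^T$ and $\eta^{T'}$. Hence
$\dist(\eta^T,\eta^{T'})=O(T^{-\infty})$, uniformly for $T'\in[T,T+1]$. Summing,
we obtain a limit $\eta_\out$ with
\begin{equation}\label{eq:rate}
\dist(\eta^T,\eta_\out)=O(T^{-\infty}).
\end{equation}
By \eqref{eq:freeze}, $\tilde\eta^T$ has the same limit.

\smallskip
In both cases $\dist(\eta_\out,\eta_0)<\infty$, so $\eta_\out$ is continuous on
$\cD$ and extends to $\cF$. The identity $\eta^\circ=\eta$ holds for
$\tilde\eta^T$ by Lemma \ref{lem:vac}, and it passes to limits for $\dist$. Thus
$\lambda_\out^\pm=\frac12(\eta_\out\pm q)$ define a pure state. On its charge
space we have $\tilde\eta^T=\eta_\out(\cdot,B_T\cdot)$ with $B_T\to1$ in norm.
The projections $\frac12(1\pm B_T^{-1}J)$ of $\tilde\eta^T$ therefore converge in
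norm to $\frac12(1\pm J)$. This proves part (1).

\subsection{Hadamard property}
We claim that, under the hypotheses of part (2), for all $N$
\begin{equation}\label{eq:claim}
\lambda_\out^-(f)\leq C_N\,\omega^{-N}\eta_0(f),\qquad
\omega\geq1,\ f\in\Ran\one_{[\omega,\infty)}(H_0).
\end{equation}
Apply Prop. \ref{prop:charge} to $P_T$. By \eqref{eq:chain}, its constants satisfy
\[
K\leq\int_{t_0}^{T+L_T}\kappa_1,\qquad A_k\leq\int_{t_0}^T\kappa_k+C_kL_T.
\]
In case $({\rm int})$ they are bounded uniformly in $T$, and \eqref{eq:claim}
follows on letting $T\to\infty$. Under $({\rm slow})$ and $(\log)$ we have
$\e^K\leq T^C$ and $A_k\leq C_kT$ for large $T$. With \eqref{eq:rate}, this gives
an exponent $n_N\geq1$ such that, for all large $T$,
\[
\lambda_\out^-(f)\leq C_N\big(T^{n_N}\omega^{-2N}+T^{-n_N}\big)\eta_0(f).
\]
Taking $T=\omega^{N/n_N}$ proves \eqref{eq:claim} for large $\omega$. For bounded
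$\omega$ it follows from $\lambda^-_\out\leq C\eta_0$.

We now verify the hypothesis of Lemma \ref{lem:crit}. The symmetry
$\lambda_\out^+(\bar f)=\lambda_\out^-(f)$ is inherited from the vacua. Let
$v=\chi\e^{\ii(\tau t+\xi\cdot x)}$ be as in that lemma. By \eqref{eq:duhamel},
\[
f_v:=\varrho_{t_0}Gv=\e^{\ii t_0H_0}\int\e^{\ii t(\tau-H_0)}y_\xi(t)\,dt,\qquad
y_\xi(t)=\big(0,c^2\gamma\,\chi(t,\cdot)\e^{\ii\xi\cdot x}\big).
\]
Since $\eta_0$ is continuous on $\cD$, we have
$\eta_0(\p_t^ny_\xi(t))\leq C_n\langle\xi\rangle^{n_0}$, with $n_0$ independent of
$n$. In particular $\eta_0(f_v)\leq C\langle\xi\rangle^{n_0}$. Integrating by
parts $n$ times, we also get
\[
\eta_0\big(\one_{(-\infty,\tau/2)}(H_0)f_v\big)
\leq C_n\tau^{-2n}\langle\xi\rangle^{n_0}.
\]
We use $\lambda_\out^-\leq C\eta_0$ on this part of $f_v$, and \eqref{eq:claim}
with $\omega=\tau/2$ on the rest. The result is
\[
\Lambda_\out^-(v)=\lambda_\out^-(f_v)\leq C_N\tau^{-N}\langle\xi\rangle^{n_0}
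\quad\text{for all }N.
\]
By Lemma \ref{lem:crit}, $\omega_\out$ is Hadamard. \qed

\section{Examples and optimality}\label{sec:ex}

\subsection{Spacetimes covered by Theorem \ref{thm:main}}

\subsubsection{The setting of \cite{GW}}
Assume the hypotheses $({\rm bg})$, $({\rm ast})$, $({\rm pos})$ of
\cite[Sect. 5]{GW}, but with $\mu'>0$ instead of $\mu'>1$. Their positivity
condition says that the potential of the conformally rescaled, ultrastatic limit
operator is at least $m^2$. Hence $E_\out$ is equivalent to the square of the
norm of $H^1\oplus L^2$. Their decay conditions then give \eqref{eq:class} with
exponents $(\min(\mu,\mu'),1)$, and Theorem \ref{thm:main} applies. Up to a
constant, their second Cauchy datum is $p/d{\rm vol}_{h_t}$. Multiplication by
$d{\rm vol}_{h_t}/d{\rm vol}_{h_\out}$ tends to $1$ in norm on $H^{-1/2}$, so the
two definitions give the same state.

\subsubsection{A pointwise criterion}
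Suppose that $V\geq0$ and $|b|_h\leq\delta c$ with $\delta<1$. Then $E_t$ is
uniformly equivalent to the form obtained by dropping its mixed term. Suppose
also that for each $k\geq1$ there is a bounded integrable function $\nu_k(t)$ with
\[
c^{-1}|\p_t^kc|+c^{-1}|\p_t^kb|_h+|\p_t^kh|_h\leq\nu_k(t),\qquad
|\p_t^kV|\leq\nu_k(t)V.
\]
Then Leibniz's rule gives $({\rm int})$. The shift need not tend to zero, and the
lapse need not be bounded below.

\subsubsection{Massless fields}
On $\rr^{1+d}$ with $d\geq2$, the massless Minkowski Hamiltonian admits a vacuum
by \eqref{eq:static}. So the wave equation has a Hadamard \emph{out} state as soon
as
\[
\sup_x|\p_t^k(g-g_{\rm Mink})|\leq C_kt^{-\mu-\rho k}
\]
for all $k\geq0$, with $\mu>0$, $0\leq\rho\leq1$ and $\mu+\rho>1$.

\subsubsection{Power-law cosmologies}
Let $g=-dt^2+t^{2\sigma}h$ for large $t$, with $\sigma\in\rr$ and $h$ any complete
metric, and let $V=m^2>0$. Then $E_t\geq m|q|$ and $\kappa_k=O(t^{-k})$. So
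$({\rm slow})$ and $(\log)$ hold.

\subsection{A resonant potential}
\begin{proposition}\label{prop:res}
There is a massive $P\in\cC(1,0)$ for which the limit \eqref{eq:limit} does not
exist.
\end{proposition}

\begin{proof}
This is the construction of \cite{vNW}. On $\rr\times S^1$, let
$P=\p_t^2-\p_x^2+1+W(t)$ with
\[
W=4\nu\sin t\cos t-\nu'\cos^2t-\nu^2\cos^4t,\qquad\nu(t)=\langle t\rangle^{-1}.
\]
Then $W$ and all its derivatives are $O(t^{-1})$. The function
$u(t)=\cos t\,\exp\int_0^t\nu(r)\cos^2r\,dr$ solves $Pu=0$ and is unbounded. By
\eqref{eq:static} and \eqref{eq:mono}, $\eta_{E_t}(\varrho_tu)$ is unbounded.
\end{proof}

\subsection{Metrics with unbounded redshift}
Let $0\leq\rho<1$. Fix an odd function $F\in\coinf(\rr)$ with
\[
F(z)=z\ \text{ for }|z|\leq\tfrac12,\qquad F(z)>\rho z\ \text{ for }0<z<1,\qquad
F(1)=\rho.
\]
On $\rr^2$ we consider
\begin{equation}\label{eq:metric}
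g=-dt^2+\alpha^{-2}dx^2,\qquad\alpha=1+\ell(t)\,t^{\rho-1}F(z),\qquad
z=\frac{x-t}{t^\rho}.
\end{equation}
Here $\ell$ is $1$ or $\log t$, multiplied by a cutoff with values in $[0,1]$ that
vanishes for $t\leq t_0-1$ and equals $1$ for $t\geq t_0$. We take $t_0\geq3$ so
large that $|\alpha-1|\leq\frac12$, and $\alpha=1$ for $x\leq0$. For $t\geq t_0$,
\[
|\p_t^k\p_x^l(\alpha-1)|\leq C_{kl}\,\ell(t)\,t^{\rho-1-\rho(k+l)}.
\]
Identifying densities with functions by means of $dx$, we have
\[
E_t(u,p)=\int\alpha\,(|p|^2+|\p_xu|^2)+\alpha^{-1}V|u|^2\,dx.
\]
Every solution of $\p_tw+\alpha\,\p_xw=0$ satisfies $\Box_gw=0$ and has Cauchy
data $(w,-\p_xw)$. Along the characteristics $\dot x=\alpha$ we have
\begin{equation}\label{eq:char}
t\dot z=\ell F(z)-\rho z,\qquad\text{and}\qquad
\frac d{dt}(x-t)=\frac\ell t\,(x-t)\ \text{ if }|z|\leq\tfrac12.
\end{equation}

\begin{proposition}\label{prop:gapless}
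For $0\leq\rho<1$ there is $P\in\cC(1-\rho,\rho)$ for which the limit
\eqref{eq:limit} does not exist.
\end{proposition}

\begin{proof}
Take $\ell=1$ for $t\geq t_0$, and a nonzero potential
$0\leq V\in\coinf((-\infty,0))$ depending only on $x$. Let $E_\out$ be the
Hamiltonian of $\p_t^2+a$, where $a=-\p_x^2+V$. Then \eqref{eq:class} holds. For
every compact set $B$ we have $\sup_B|u|^2\leq C_B(u|au)$. Hence
$\coinf(\rr)\subset\Dom a^{-1/2}$, and $E_\out$ admits a vacuum. So does each
$E_t$, since it is equivalent to $E_\out$.

Let $w$ solve the transport equation with $w|_{t=t_0}=\Phi(z)$, where
$\Phi\in\coinf((-1,1))$ and $\Phi(0)=1$. By \eqref{eq:char}, for $t\geq t_0$ it is
supported in $|z|\leq1$, where $V=0$. Thus $Pw=0$ there.

The flow of $F(z)-\rho z$ on $(-1,1)$ has $0$ as its backward limit. So, as a
function of $z$, $w(t)$ converges pointwise to $\one_{(-1,1)}$ as $t\to\infty$.
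The seminorm
\[
[w]^2=\iint\frac{|w(x)-w(x')|^2}{|x-x'|^2}\,dx\,dx'
\]
is invariant under affine changes of variable, and it is infinite on
$\one_{(-1,1)}$. By Fatou's lemma, $[w(t)]\to\infty$. By \eqref{eq:static} and
operator monotonicity of the square root,
\[
\eta_{E_\out}(\varrho_tw)\geq\big(w(t)\big|(-\p_x^2)^{1/2}w(t)\big)
=(2\pi)^{-1}[w(t)]^2\longrightarrow\infty.
\]
By \eqref{eq:mono}, the same holds for $\eta_{E_t}(\varrho_tw)$.
\end{proof}

For the last example, let $0<\rho<1$ and $\ell=\log t$ for $t\geq t_0$. Let $X$ be
the set of real $W\in\mathcal S(\rr^2)$ supported in $\{t\geq1\}$ with
$\sup|W|<\frac12$. It is open in a Fr\'echet space, hence a Baire space. For
$W\in X$, the operator
\[
P_W=-\Box_g+1+W
\]
is massive and belongs to $\cC(\mu,\rho)$ for every $0<\mu<1-\rho$. It satisfies
$({\rm slow})$, so it has an \emph{out} state. We denote the time-$0$ covariances
of this state by $\lambda_W^\pm$.

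\begin{proposition}\label{prop:nonhad}
The set of $W\in X$ for which the \emph{out} state of $P_W$ is Hadamard is meagre
in $X$.
\end{proposition}

\begin{proof}
Let $\lambda^\pm_\vac$ be the covariances of the Minkowski vacuum of mass $1$.
Their sum is the square of the norm of $\mathcal H=H^{1/2}\oplus H^{-1/2}$.

\emph{Step 1: dependence on $W$.} The Hamiltonians of $P_W$ are equivalent to the
Minkowski one, uniformly in $t$. The forms $\cU_W(t,0)^*\eta_{E_t}$ converge for
$\dist$, so they stay at bounded distance from $\eta_{E_0}$ for $t\geq0$. Hence
$\cU_W(t,s)$ is bounded on $\mathcal H$, uniformly in $t,s\geq0$.

Replacing $W$ by $W'$ changes the generator by an operator on $\mathcal H$ of norm
at most $2\sup_x|W-W'|$, which is integrable in $t$. By Duhamel's formula and
Gronwall's inequality, $W\mapsto\cU_W(t,s)$ is locally bounded and norm
continuous, uniformly in $t,s\geq0$. So
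\[
\lambda_W^-(f)=\lim_{t\to\infty}\lambda^-_\vac(\cU_W(t,0)f)
\]
is continuous in $W$ for each $f\in\cD$.

\emph{Step 2: test data.} Let $R(t)=\exp\int_0^t\ell(r)r^{-1}dr$. It grows faster
than any power of $t$. Fix a real nonzero $\chi_0\in\coinf((-\frac16,\frac16))$.
For $T\geq t_0$ put
\[
\nu=T^4,\qquad\Phi(y)=\chi_0(y)\e^{-\ii\nu y},\qquad
w(t,x)=\Phi\Big(\frac{R(T)}{R(t)}(x-t)\Big).
\]
For $0\leq t\leq T+1$ we have $R(t)/R(T)\leq\e$, so $|x-t|\leq\frac12$ on
$\supp w$. By \eqref{eq:char}, $w$ solves the transport equation on this time
interval. Let $f_T=\varrho_0w$. Then $q(f_T)=2\nu\|\chi_0\|^2_{L^2}$ and, with
unitary Fourier transforms,
\[
\lambda^-_\vac(f_T)=\frac12\int\frac{(\langle\xi\rangle+\xi)^2}{\langle\xi\rangle}
|\hat w(0,\xi)|^2d\xi
\leq\frac C{R(T)}+C\int_0^\infty\xi\,|\hat\Phi(\xi)|^2d\xi.
\]
Therefore
\[
\varepsilon_T:=\lambda^-_\vac(f_T)+R(T)^{-2}=O(T^{-\infty}).
\]

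Suppose that the \emph{out} state of $P_W$ is Hadamard. On $\{t<1\}$, $P_W$ is the
Minkowski operator, so $\lambda_W^--\lambda_\vac^-$ has a smooth kernel. The data
$f_T=(w(0),-\p_xw(0))$ are supported in a fixed compact set, and
$\|w(0)\|_{L^1}\leq C/R(T)$. It follows that $W$ belongs to one of the sets
\[
X_n=\{W\in X:\ \lambda_W^-(f_T)\leq n\varepsilon_T\text{ for all }T\geq t_0\},
\qquad n\in\mathbb N.
\]
These sets are closed by Step 1. It remains to show that they have empty interior.

\emph{Step 3: a small perturbation at time $T$.} Suppose that $W$ is an interior
point of $X_n$. Fix a nonzero $0\leq\chi_1\in\coinf((0,1))$, and set
\[
Z=T^{-N}\chi_1(t-T)\,\alpha\,\Re(w^2).
\]
Each Schwartz seminorm of $T^NZ$ is bounded by a power of $T$. We can therefore
fix $N$ so that, for all large $T$, $W+Z$ belongs to $X_n$, is bounded in $C^1$,
and lies in a neighbourhood of $W$ on which the bounds of Step 1 are uniform.

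Let $u$ and $u'$ solve $P_Wu=0$ and $P_{W+Z}u'=0$, with data $f_T$ at time $0$.
Since $R(t)/R(T)\leq\e$, scaling gives
\[
\|w(t)\|_{H^{-1/2}}\leq C\|\Phi\|_{H^{-1/2}}\leq C\nu^{-1/2},
\qquad0\leq t\leq T+1.
\]
We have $P_Ww=(1+W)w$, and similarly for $W+Z$. Functions bounded in $C^1$ are
bounded multipliers on $H^{-1/2}$. So Duhamel's formula in $\mathcal H$ yields
\begin{equation}\label{eq:approx}
\|u(t)-w(t)\|_{L^2}+\|u'(t)-w(t)\|_{L^2}\leq CT\nu^{-1/2}=CT^{-1},
\qquad0\leq t\leq T+1.
\end{equation}

Let $\psi=\varrho_{T+1}u$ and $\psi'=\varrho_{T+1}u'$. The bilinear expression
$q(\overline{\varrho_tu},\varrho_tu')$ vanishes at $t=0$. Green's formula and
\eqref{eq:approx} give
\[
|q(\bar\psi,\psi')|=\Big|\iint Z\,u\,u'\,\alpha^{-1}dx\,dt\Big|
\geq T^{-N}\Big(\iint\chi_1(t-T)\big(\Re w^2\big)^2dx\,dt-CT^{-1}\Big).
\]
The last integral is at least $\int\chi_1\cdot\int\chi_0^4(y)\cos^2(2\nu y)\,dy$,
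which has a positive limit as $T\to\infty$. Thus
$|q(\bar\psi,\psi')|\geq c_0T^{-N}$ for large $T$, with $c_0>0$.

On the other hand, $P_W$ and $P_{W+Z}$ agree for $t\geq T+1$. So their \emph{out}
states have the same time-$(T+1)$ covariances $\lambda^\pm$. Since $W$ and $W+Z$
belong to $X_n$, we have $\lambda^-(\psi),\lambda^-(\psi')\leq n\varepsilon_T$.
From $\lambda^+=\lambda^-+q$ we get $\lambda^+(\psi),\lambda^+(\psi')\leq C\nu$.
Using $\lambda^\pm(\bar\psi)=\lambda^\mp(\psi)$ and the Cauchy-Schwarz inequality,
\[
|q(\bar\psi,\psi')|\leq\lambda^-(\psi)^{1/2}\lambda^+(\psi')^{1/2}
+\lambda^+(\psi)^{1/2}\lambda^-(\psi')^{1/2}=O(T^{-\infty}).
\]
This contradicts the lower bound.
\end{proof}

\begin{remark}
In two dimensions $P_W=(1+W)(-\Box_{(1+W)g}+1)$, so the example can be realized
with constant mass. The proof is unchanged if $\log t$ is replaced by
$\log\log t$ or a further iterate, with $t_0$ large enough. Hence $(\log)$ cannot
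be relaxed even to $O(\log T\,\log\log T)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
If $P\in\cC(\mu,\rho)$, then $E_t\geq\frac12E_\out$ for large $t$, and so
$\kappa_k=O(t^{-\mu-\rho k})$. If $\mu+\rho>1$, this gives $({\rm int})$. If $P$
is massive and $\rho>0$, it gives $({\rm slow})$, and also $(\log)$ when
$\mu+\rho=1$. All the `if' statements thus follow from Theorem \ref{thm:main}.

For the converses, note that $\cC(\mu,\rho)$ grows as $\mu$ decreases. Prop.
\ref{prop:gapless} settles the range $\mu+\rho\leq1$ in (1). Prop. \ref{prop:res}
settles $\rho=0$, $\mu\leq1$ in (2) and (3). The remaining range in (2) is
$\rho>0$, $\mu+\rho<1$, and it is settled by Prop. \ref{prop:nonhad} and Baire's
theorem. \qed

\appendix
\section{Auxiliary proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:change}}\label{app:change}
A curve $(t,x(t))$ is causal for $g$ exactly when $\dot x$ lies in the ball
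$B_t(x)=\{v:|v+b|_h\leq c\}$. We first show that $E_t\leq CE_s$ implies
$B_t(x)\subset CB_s(x)$.

Fix a positive density $\gamma_0$ and write $\gamma=r\gamma_0$. Apply the
inequality to the data $\e^{\ii\lambda\varphi}\chi\,(z_0,\lambda z_1\gamma_0)$,
with $\varphi$ real and $z_0,z_1\in\mathbb C$. Divide by $\lambda^2$, let
$\lambda\to\infty$, and let $\chi$ concentrate at $x$. With $\xi=d\varphi(x)$, we
obtain the same inequality between the values at times $t$ and $s$ of
\[
r^{-1}|z_1|^2+2(b\cdot\xi)\Im(\bar z_0z_1)+rc^2|\xi|_h^2|z_0|^2.
\]
The infimum of this expression under the constraint $2\Im(\bar z_0z_1)=1$ is
$c|\xi|_h+b\cdot\xi$. This is the support function of the convex set $-B_t(x)$,
and the inclusion follows.

Suppose now that a $g^\theta$-causal curve $(t,x(t))$, defined for $t<t_*<\infty$,
has no future endpoint. Fix $[s_0,s_0+\delta]\subset I$ with $\delta>0$. By
\eqref{eq:energy} and the inclusion above, there is $C$ such that
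$\dot x(t)\in CB_s(x(t))$ for all $s\in[s_0,s_0+\delta]$ and all $t$ close to
$t_*$. Choose $t_1<t_*$ close to $t_*$, with $C(t_*-t_1)\leq\delta$. Then
\[
s\longmapsto\big(s,\,x(t_1+(s-s_0)/C)\big),\qquad s_0\leq s<s_0+C(t_*-t_1),
\]
is $g$-causal and has no future endpoint, although time is bounded along it. This
is impossible, since all slices are Cauchy surfaces for $g$. The past direction is
treated in the same way. \qed

\subsection{Proof of Lemma \ref{lem:crit}}\label{app:crit}
For $\zeta=(\tau,\xi)$, the localized Fourier transform of $\Lambda^-$ at
$(\zeta,-\zeta')$ has the form $\Lambda^-(\chi\e^{\ii\zeta\cdot},
\chi'\e^{\ii\zeta'\cdot})$. By positivity it is bounded by
\[
\Lambda^-(\chi\e^{\ii\zeta\cdot})^{1/2}\Lambda^-(\chi'\e^{\ii\zeta'\cdot})^{1/2},
\]
and both factors are polynomially bounded. So over $O\times O$, $\WF'(\Lambda^-)$
has no point with $\tau>0$ or $\tau'>0$.

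Since $\p_t$ is timelike, $\pm\tau>0$ on $\cN^\pm$. As $\Lambda^-$ is a
bi-solution, we get $\WF'(\Lambda^-)\subset(\cN^-\cup o)\times(\cN^-\cup o)$ over
$O\times O$, where $o$ is the zero section. By complex conjugation, the analogous
inclusion holds for $\Lambda^+$ with $\cN^+$. These two wave front sets are
disjoint, so each is contained in that of $\Lambda^+-\Lambda^-=\ii G$. The latter
has no point with a zero covector in either factor. The Hadamard condition thus
holds on $O$, and hence on $M$. \qed

\subsection{Proof of Lemma \ref{lem:vac}}\label{app:vac}
(1) By the spectral theorem,
\[
\inf_{y\in\Dom H}\big(\|f-Hy\|^2+s^2\|y\|^2\big)=s^2E\big(f,(H^2+s^2)^{-1}f\big).
\]
We claim that this equals the infimum in \eqref{eq:eta}. For $y\in\cD$ we have
$E^\circ(Hy)=E(y)$, and $\cD$ is a core for $H$. This gives one inequality.

Conversely, let $f'\in\cD$ with $E^\circ(f')<\infty$. There is $y\in\cE$ with
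$\|y\|^2=E^\circ(f')$ and $q(y',f')=E(y',y)$ for all $y'\in\cD$. Replacing $y'$ by
$Hy'$ gives $E(y',f')=E(Hy',y)$. Since $\cD$ is a core, $y\in\Dom H$ and $Hy=f'$.
This proves the claim. Statement (1) now follows from
$\frac2\pi\int_0^\infty(\lambda^2+s^2)^{-1}ds=|\lambda|^{-1}$.

(2) By (1), the dense subspace $\cD$ is orthogonal to $\Ker H$, so $\Ker H=0$. The
map $H:\Dom H\to\cF$ is continuous for the graph norms. Its range is dense, since
it contains all vectors whose spectral support is compact in
$\rr\setminus\{0\}$. Hence $H\cD$, and with it $\cD$, is dense in $\cF$.

The forms $q$ and $\eta_E(\cdot,\sgn(H)\,\cdot)$ are both continuous on $\cF$. On
a pair $(y,Hf)$ with $y,f\in\cD$, both equal $E(y,f)$. They are therefore equal.
This gives the formula for $\lambda^\pm_E$, and also $\eta_E^\circ=\eta_E$.

Finally, $\eta_E^{1/2}$ is finite on $\cD$, and it is the supremum over
$\epsilon>0$ of the continuous seminorms $\|(|H|+\epsilon)^{-1/2}\cdot\|$. It is
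continuous because $\cD$ is barrelled.

(3) The form $q$ is bounded on $\cE$, with norm at most $m^{-1}$. For $f\in\cD$ we
have $\|f\|^2=q(f,Hf)\leq m^{-1}\|f\|\,\|Hf\|$, so $|H|\geq m$. In particular
$\eta_E$ is finite. The identity $q=E(\cdot,H^{-1}\cdot)$ holds on
$\cD\times H\cD$, hence on $\cE\times\cE$. So $q$ is bounded by $\eta_E$. \qed

\end{document}
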